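\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Rigidity of Allen--Cahn junctions]{Rigidity of Allen--Cahn junctions without hypotheses on the heteroclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng proved that a minimizing triple junction solution $u:\R^2\to\R^2$ of the Allen--Cahn system converges to a one-dimensional profile along each interface, provided that the heteroclinic connections are unique and nondegenerate. We remove both assumptions: the conclusion holds for every $C^2$ coercive potential with three nondegenerate wells. For maps into $\R^m$ and any number of wells, we show that every minimizing solution has a unique blow-down. Under a strict triangle inequality its diffuse interface stays at bounded distance from a cone, and the profiles converge if $m\le2$ or if the potential is analytic. The restriction on $m$ is sharp. For each $m\ge3$ we construct a smooth triple-well potential for which minimizing triple junction solutions exist and none of them converges along all three interfaces.
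\end{abstract}

\keywords{Allen--Cahn system, triple junction, heteroclinic connection, monotonicity formula, uniqueness of asymptotic profiles}

\maketitle

\section{Introduction}

We study the behavior at infinity of bounded solutions of
\begin{equation}\label{AC}
\Delta u-W_u(u)=0,\qquad u:\R^2\to\R^m,
\end{equation}
that minimize the energy
\[
E(u,\Omega)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)\,dz
\]
under compactly supported perturbations. We call them \emph{minimizing solutions}. Our standing hypothesis is the following.
\begin{enumerate}
\item[(H)] $W\in C^2(\R^m;[0,\infty))$ has finitely many zeros $a_1,\dots,a_N$, called wells. Each $W_{uu}(a_i)$ is positive definite, and $W_u(u)\cdot u>0$ for $|u|>M$.
\end{enumerate}
For $m=2$ and $N=3$ this is hypothesis (H1) of \cite{G2}.

The surface tensions are $\sigma_{ij}=d(a_i,a_j)$, where $d(p,q)$ is the infimum of $\int\sqrt{2W(\gamma)}|\gamma'|$ over curves joining $p$ to $q$. A pair of distinct wells $(a_i,a_j)$ is \emph{strict} if $\sigma_{ij}<\sigma_{ik}+\sigma_{kj}$ for all $k\ne i,j$. By a \emph{connection} from $a_i$ to $a_j$ we always mean a minimizing one, that is, a map $U:\R\to\R^m$ with
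\[
U(-\infty)=a_i,\qquad U(+\infty)=a_j,\qquad J(U):=\int_\R\Big(\frac12|U'|^2+W(U)\Big)dy=\sigma_{ij}.
\]
Its \emph{center} is $\sigma_{ij}^{-1}\int y|U'|^2dy$. It is \emph{nondegenerate} if $U'$ spans the kernel of the operator $\mathcal T_U\varphi=-\varphi''+W_{uu}(U)\varphi$ on $H^2(\R;\R^m)$.

A \emph{conical partition map} is a $0$-homogeneous map $u_\cP$ with values in the wells that jumps across finitely many rays $[0,\infty)\mathbf e_\ell$, $\ell=1,\dots,\ell_0$, where $|\mathbf e_\ell|=1$. We write $\pa\cP$ for the union of the rays and $\mathbf e_\ell^\perp$ for the counterclockwise normal to $\mathbf e_\ell$. The map jumps from $a_\ell^-$ to $a_\ell^+$ in the direction $\mathbf e_\ell^\perp$, and $\sigma_\ell=d(a_\ell^-,a_\ell^+)$. We fix $\kappa\in(0,1)$ so that the cones $\{x\mathbf e_\ell+y\mathbf e_\ell^\perp:|y|\le4\kappa x\}$ meet only at the origin. When $N=\ell_0=3$ we call $u_\cP$ a \emph{triple junction map}; its angles are not prescribed. A minimizing solution $u$ is a \emph{triple junction solution} if $u(R_n\,\cdot)$ converges in $L^1_{loc}$ to such a map for some sequence $R_n\to\infty$.

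Our main result needs no assumption on the connections or on the surface tensions.

\begin{theorem}\label{thm:main}
Let $m=2$ and $N=3$, assume {\rm(H)}, and let $u$ be a triple junction solution with blow-down $u_\cP$. Then there are a point $z_0$ and connections $U_\ell$ from $a_\ell^-$ to $a_\ell^+$, each with center $0$, such that for $\ell=1,2,3$ and all $\alpha\in(0,1)$,
\begin{equation}\label{conv}
\lim_{x\to+\infty}\big\|u(z_0+x\mathbf e_\ell+\,\cdot\,\mathbf e_\ell^\perp)-U_\ell\big\|_{C^{2,\alpha}([-\kappa x,\kappa x])}=0 .
\end{equation}
Moreover, there are $C,k>0$ such that
\begin{equation}\label{decay}
|u(z)-u_\cP(z)|+|\nabla u(z)|\le Ce^{-k\dist(z,\pa\cP)}\qquad\text{for }z\notin\pa\cP .
\end{equation}
If no sector of $\cP$ is acute, as happens when the tensions are equal, the interval in \eqref{conv} can be replaced by $\R$.
\end{theorem}

This is a special case of a theorem on arbitrary minimizing solutions. Let $\omega_\ell$ be the set of \emph{limit profiles} along the $\ell$-th ray, that is, of all $C^2_{loc}(\R)$ limits of $u(x_n\mathbf e_\ell+\,\cdot\,\mathbf e_\ell^\perp)$ with $x_n\to+\infty$.

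\begin{theorem}\label{thm:general}
Assume {\rm(H)}, with any $m$ and $N$, and let $u$ be a nonconstant minimizing solution.
\begin{enumerate}
\item[(i)] There is a conical partition map $u_\cP$ with $\sum_\ell\sigma_\ell\mathbf e_\ell=0$ such that
\begin{equation}\label{rate}
\int_0^{2\pi}|u(re^{i\theta})-u_\cP(e^{i\theta})|^2d\theta\le Cr^{-1/6}\qquad\text{for }r\ge1 .
\end{equation}
\end{enumerate}
Suppose in addition that the pairs $(a_\ell^-,a_\ell^+)$ are strict.
\begin{enumerate}
\item[(ii)] Estimate \eqref{decay} holds, and $E(u,B_R)-R\sum_\ell\sigma_\ell$ has a finite limit as $R\to\infty$. Each $\omega_\ell$ is a nonempty, compact, connected set of connections with a common center $h_\ell$, and $\sum_\ell\sigma_\ell h_\ell=0$.
\item[(iii)] The set $\omega_\ell$ consists of a single connection $U_\ell$, and \eqref{conv} holds with $z_0=0$, in each of the following cases:
\begin{enumerate}
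\item[(a)] $m\le2$;
\item[(b)] $W$ is real analytic;
\item[(c)] $\omega_\ell$ contains a nondegenerate connection.
\end{enumerate}
The norm in \eqref{conv} is $O(x^{-\beta})$ for some $\beta>0$ in case {\rm(b)}, and it decays exponentially in case {\rm(c)}.
\end{enumerate}
\end{theorem}

It is natural to ask whether Theorem \ref{thm:main} holds in every target dimension. It does not.

\begin{theorem}\label{thm:counter}
For each $m\ge3$ there is a potential $W\in C^\infty(\R^m)$ satisfying {\rm(H)}, with $N=3$ and $\sigma_{12}=\sigma_{23}=\sigma_{31}$, that has the following property. Triple junction solutions exist, and for each of them one of the sets $\omega_\ell$ is homeomorphic to a circle.
\end{theorem}

\begin{rmk}
In \cite[Theorem 1.1]{G2}, convergence of the profiles and the decay estimate are proved under the additional hypothesis that each pair of wells has exactly one connection up to translation, and that this connection is nondegenerate. That theorem is stated for equal tensions, with a remark that this is inessential. Under its hypotheses, case (c) above adds an exponential rate.
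\end{rmk}

\begin{rmk}
Strictness is automatic in Theorem \ref{thm:main}, because of the balance law in (i). For other solutions we do not analyze interfaces between non-strict pairs beyond statement (i). We claim no rate in case (a).
\end{rmk}

Triple junction solutions were first found in a symmetry class by Bronsard, Gui and Schatzman \cite{BGS}. Minimizing ones were obtained, for $m=2$, by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. Geng then proved uniqueness of the blow-down \cite{G1} and the rigidity theorem just discussed \cite{G2}. He has since treated the half-plane \cite{G3}, where bounded localization and convergence of the profiles again require unique nondegenerate connections. He has also classified the minimizers of one quartic potential \cite{G4}; the identity $h_1+h_2+h_3=0$ is derived there from the stress tensor, after convergence of the profiles is known. Alikakos, Fusco and Geng \cite{AFG} recently constructed minimizing four-junction solutions, with an algebraic rate for the blow-down. Theorem \ref{thm:general} applies to their solutions and gives \eqref{decay} together with convergence along all four interfaces.

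For systems, connections need not be unique \cite{ABC}, and even polynomial potentials can have continuous families of them \cite{SV}. Planar solutions joining two different connections were constructed in \cite{ABG,Sch}; see also \cite{Fu,MS}. The nondegeneracy hypothesis goes back to Schatzman \cite{Sch}. In \cite{G2,G3} it is used to show that the position of the interface has an integrable derivative.

We now describe the proofs. A comparison with cones gives an almost monotonicity formula for $E(u,B_R)/R$. It is a diffuse form of the classical argument for minimal partitions, which is used at the sharp interface level in \cite{G3}; for other monotonicity formulas for \eqref{AC} see \cite{Be,SS}. The possible densities form a discrete set, and this yields \eqref{rate}.

We then locate each interface by a conservation law. Besides the Hamiltonian identities of \cite{Sch,Gu1}, the first moment of the Hamiltonian density is conserved along the interface. Gui \cite{Gu2} used this moment for the scalar equation. Here it bounds the position of the interface without any information on the kernel of $\mathcal T_U$.

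Convergence of the profiles is reduced to finite dimensions, in the manner of Simon \cite{Si}. The kernel of $\mathcal T_U$ has dimension at most $m$, and one direction is taken by translations. For $m=2$, a nontrivial continuum of limit profiles must therefore fill the remaining direction. This forces the excess energy to decay exponentially, which is a contradiction. The argument is modeled on the theorem of Hale and Raugel \cite{HR} for gradient-like systems with one-dimensional kernels.

For $m\ge3$ there is room for a spiral of connections. We tilt the potential very slightly along the spiral and show that every triple junction solution has to follow it forever. Spirals are the classical source of nonconvergent gradient flows; see \cite{PR} for a parabolic example.

Section \ref{sec:pre} contains preliminary estimates. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

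\section{Preliminaries}\label{sec:pre}

We write $z=(x,y)$, $B_r=B_r(0)$ and $e(u)=\frac12|\nabla u|^2+W(u)$. The norms of $L^2(\R)$ and $H^1(\R)$ are $\|\cdot\|_0$ and $\|\cdot\|_1$. The positive constants $C,c,k$ may change from line to line. In this section and in Proposition \ref{prop:mono} they depend only on $W$ and on the parameters displayed; later they may depend on $u$.

Call a sequence of potentials $W_n$ satisfying (H) \emph{admissible} if $W_n\to W$ in $C^2$, each $W_n$ has the same tensions as $W$, and $W_n=W$ outside a fixed compact set containing no well. The proofs below show that the constants of this section and of Proposition \ref{prop:mono} are uniform along such a sequence.

Fix $\delta_0>0$ so that the closed balls of radius $2\delta_0$ about the wells are disjoint and $W_{uu}\ge cI$ on them. Outside these balls $W\ge c$. For $p$ in a bounded set and any well $a$,
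\begin{equation}\label{quad}
d(p,a)\simeq|p-a|^2,\qquad W(p)\simeq\min_i|p-a_i|^2 .
\end{equation}
The one-dimensional energy of a map on an interval is at least the $d$-distance between its end values.

Bounded entire solutions satisfy $|u|\le M$ by the maximum principle, so they are bounded in $C^{2,\alpha}$ for every $\alpha<1$. We say that $u$ is \emph{minimizing in a disc} if it is a minimizer with $|u|\le M$ in the concentric disc whose radius is larger by $1$. Interpolating to a well in a unit annulus gives
\begin{equation}\label{linear}
E(u,B_r(z))\le C_0r
\end{equation}
whenever $u$ is minimizing in $B_r(z)$.

\begin{lemma}[Alikakos--Fusco \cite{AF}]\label{lem:max}
If $u$ is minimizing in a disc $B$, $a$ is a well, and $|u-a|\le\delta_0$ on $\pa B$, then $|u-a|\le\delta_0$ in $B$.
\end{lemma}

The next two lemmas are standard in substance (compare \cite{AFS}). We prove them in the form we need.

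\begin{lemma}\label{lem:clear}
There are $\e_0,\rho_0>0$ with the following property. Let $u$ be minimizing in $B_\rho(z)$ with $\rho\ge\rho_0$, and let $a$ be a well. If $|u-a|\le\delta_0$ in $B_\rho(z)$, or if the mean of $|u-a|$ over $B_\rho(z)$ is at most $\e_0$, then
\[
|u(z)-a|+|\nabla u(z)|\le Ce^{-k\rho}.
\]
\end{lemma}

\begin{proof}
In the first case $\Delta|u-a|^2\ge c|u-a|^2$, and the claim follows from the comparison principle and interior estimates.

In the second case, use \eqref{linear} to choose a concentric circle of radius in $(\rho/2,\rho)$ on which $\int e(u)\le C$ and $\int|u-a|\le C\e_0\rho$. Interpolating from this circle to $a$ in a unit annulus gives $E(u,B_{\rho/2}(z))\le C(\e_0\rho+1)$. Hence there is a circle of radius in $(\rho/4,\rho/2)$ on which $\int e(u)\le C(\e_0+\rho^{-1})$ and $\min|u-a|\le C\e_0$. By \eqref{quad}, $|u-a|\le\delta_0$ on this circle if $\e_0$ and $\rho_0^{-1}$ are small. Lemma \ref{lem:max} now reduces us to the first case.
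\end{proof}

Given distinct wells $a_-,a_+$ and $\sigma=d(a_-,a_+)$, set
\[
\cS=\{w\in H^1_{loc}(\R;\R^m):J(w)<\infty,\ w(\pm\infty)=a_\pm\},\qquad \cF=J-\sigma .
\]
Then $\cS$ is an affine space over $H^1(\R;\R^m)$, which gives it its topology, and $\inf_\cS\cF=0$. Let $\cZ=\{\cF=0\}$ be the set of connections, and let $\cZ_0$ be the set of those with center $0$.

\begin{lemma}\label{lem:1d}
Let $(a_-,a_+)$ be strict.
\begin{enumerate}
\item[(a)] For each $\delta\in(0,\delta_0]$ there are $\e,L>0$ such that every $w\in\cS$ with $\cF(w)\le\e$ has a point $y_0$ satisfying $|w(y)-a_\pm|\le\delta$ for $\pm(y-y_0)\ge L$, and
\begin{equation}\label{tail}
\int_{|y-y_0|>t}\Big(\frac12|w'|^2+W(w)\Big)dy\le\cF(w)+Ce^{-kt}\qquad\text{for }t\ge0 .
\end{equation}
\item[(b)] If $\cF(w_n)\to0$, then a subsequence of translates converges in $H^1$ to a connection. The set $\cZ_0$ is nonempty and compact, and its elements satisfy $|U(y)-a_\pm|+|U'(y)|\le Ce^{-k|y|}$ for $\pm y\ge0$.
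\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\delta'\ll\delta$. Let $y_0$ be the last point where $|w-a_-|=\delta'$, and let $y_1$ be the first later point where $|w-a_+|=\delta'$. The energy in $(y_0,y_1)$ is at least $\sigma-C\delta'^2$, so the remaining energy is at most $\e+C\delta'^2$. For small $\e$ and $\delta'$, this keeps $w$ within $\delta$ of $a_-$ to the left of $y_0$ and within $\delta$ of $a_+$ to the right of $y_1$. By strictness $w$ also stays $\delta'$ away from the other wells. Hence $W(w)\ge c(\delta')$ on $(y_0,y_1)$, and $y_1-y_0\le L$.

Let $\tau(t)$ be the left side of \eqref{tail}. For $t\ge L$, the energy in $\{|y-y_0|<t\}$ is at least
\[
\sigma-C|w(y_0-t)-a_-|^2-C|w(y_0+t)-a_+|^2\ge\sigma+C\tau'(t).
\]
Thus $\tau\le\cF(w)-C\tau'$, and \eqref{tail} follows.

(b) Translate so that $y_0=0$. A subsequence converges locally uniformly and weakly in $H^1_{loc}$ to some $U\in\cS$, and $\cF(U)=0$ by lower semicontinuity. Convergence of the energies and \eqref{tail} make the convergence strong in $H^1$. The remaining statements follow from \eqref{tail} with $\cF=0$, from \eqref{quad}, and from $|U'|^2=2W(U)$.
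\end{proof}

By repeated splitting, any pair of distinct wells can be joined by a finite chain of strict pairs whose tensions add up to $\sigma$. Truncating and concatenating the corresponding connections gives, for all large $L$, a profile $Q_L\in\cS$ with
\begin{equation}\label{QL}
Q_L(y)=a_\pm\ \text{ for }\pm y\ge L,\qquad |Q_L|+|Q_L'|\le C,\qquad \cF(Q_L)\le Ce^{-kL}.
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\subsection{Almost monotonicity and the blow-down}

Let $\Sigma\subset[0,\infty)$ be the set of finite sums of the numbers $\sigma_{ij}$, with repetitions allowed. It has finitely many points in each bounded interval. With $\pa_T$ the tangential derivative, put
\[
E(R)=E(u,B_R),\qquad E_T(R)=\int_{\pa B_R}\Big(\frac12|\pa_Tu|^2+W(u)\Big).
\]

\begin{proposition}\label{prop:mono}
There are $R_1,C_1$ such that, if $u$ is minimizing in $B_{R_*}$, then
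\[
G(R):=\frac{E(R)}R-C_1R^{-1/3}
\]
is nondecreasing on $[R_1,R_*]$. For each $R$ in this interval with $E_T(R)\le C_0$, there is $s\in\Sigma$ such that
\begin{equation}\label{sandwich}
G(R)\le s\le E_T(R)+CR^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $R$ is large and $E_T(R)\le C_0$. Divide $\pa B_R$ into consecutive arcs $I_j$ of equal length, between $R^{1/2}$ and $2R^{1/2}$. Each $I_j$ contains a point $z_j$ with $W(u(z_j))\le C_0R^{-1/2}$. Hence $|u(z_j)-b_j|^2\le CR^{-1/2}$ for some well $b_j$.

Call $j$ a \emph{jump} if $b_j\ne b_{j+1}$. The arc from $z_j$ to $z_{j+1}$ then carries energy at least $d(b_j,b_{j+1})-CR^{-1/2}$. So there are at most $C$ jumps, and $s:=\sum_jd(b_j,b_{j+1})$ satisfies the second inequality in \eqref{sandwich}.

We construct a competitor. Let $\theta_j$ be the polar angle of the common endpoint of $I_j$ and $I_{j+1}$, and put $L=R^{1/6}$ and $r_1=4R^{2/3}$. For $r\ge r_1$ the layers $\{r|\theta-\theta_j|\le L\}$ are disjoint. In the layer of a jump, set $w=Q_L(r(\theta-\theta_j))$, using the profile from $b_j$ to $b_{j+1}$. At the remaining points with $r\ge r_1$ of the sector over $I_j$, set $w=b_j$. On $\pa B_r$ the tangential and potential energy of $w$ is at most $s+Ce^{-kL}$, and $\int_{\pa B_r}|\pa_rw|^2\le CL^3r^{-2}$. Extend $w$ to $B_{r_1}$ by interpolating to a well in a unit annulus, at a cost $Cr_1$.

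In $B_R\setminus B_{R-1}$, interpolate linearly in $r$ between $w$ and $u(Re^{i\theta})$. Suppose $I_j$ is not adjacent to a jump and $|u-b_j|\le\delta_0$ on $I_j$. Then the cost over $I_j$ is at most $C\int_{I_j}(|\pa_Tu|^2+W(u))$. There are at most $C$ other arcs, since each arc on which $|u-b_j|$ exceeds $\delta_0$ carries energy at least $c$. Each of them costs at most $CR^{1/2}$. Minimality therefore gives
\[
E(R)\le sR+CR^{2/3},
\]
which is the first inequality in \eqref{sandwich} for large $C_1$.

It follows that $E(R)\le RE_T(R)+CR^{2/3}$. By \eqref{linear} this also holds when $E_T(R)>C_0$. Since $E'\ge E_T$, we get $(E(R)/R)'\ge-CR^{-4/3}$, and so $G'\ge0$ for large $C_1$.
\end{proof}

For an entire minimizing solution, let $\Theta=\lim_{R\to\infty}G(R)\le C_0$. Since $\Sigma$ is discrete, there is $R_0\ge R_1$ such that
\begin{equation}\label{R0}
[G(R_0),\Theta)\cap\Sigma=\emptyset .
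\end{equation}

\begin{proposition}\label{prop:blow}
There is a conical partition map $u_\cP$ satisfying \eqref{rate}. If $u_\cP$ is constant, so is $u$. Otherwise, for each $\lambda>0$,
\begin{equation}\label{cone}
|u-u_\cP|+|\nabla u|\le C_\lambda e^{-k\dist(z,\pa\cP)}\qquad\text{where }\dist(z,\pa\cP)\ge\lambda|z| .
\end{equation}
The constants depend only on $W$, $R_0$ and $\lambda$, and they are uniform along admissible sequences.
\end{proposition}

\begin{proof}
By \eqref{R0}, the number $s$ in \eqref{sandwich} is at least $\Theta$ when $R\ge R_0$. Hence $E_T(R)\ge\Theta-CR^{-1/2}$ for all $R\ge R_0$. Since $E(R)\le\Theta R+C_1R^{2/3}$, we obtain
\[
\int_{B_R\setminus B_{R_0}}|\pa_ru|^2\le CR^{2/3}.
\]
The functions $\phi_i=d(a_i,u)$ satisfy $|\pa_r\phi_i|\le\sqrt{2W(u)}|\pa_ru|$. By the Cauchy--Schwarz inequality and \eqref{linear},
\[
\int_R^{2R}\!\!\int_0^{2\pi}|\pa_r\phi_i|\,d\theta\,dr\le CR^{-1/6}.
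\]
Thus $\phi_i(r,\cdot)$ converges in $L^1(0,2\pi)$ at the rate $r^{-1/6}$.

Along a sequence $r\to\infty$ with $E_T(r)\le C$, we have $\int|\pa_\theta\phi_i|\,d\theta\le C$ and $\int W(u)\,d\theta\to0$. So the limits have the form $d(a_i,u_\cP)$, where $u_\cP$ takes values in the wells and has finitely many jumps. Now \eqref{rate} follows from \eqref{quad}.

If $u_\cP$ is constant, apply Lemma \ref{lem:clear} in $B_\rho(z)$ and let $\rho\to\infty$. Otherwise apply it with $\rho=\frac12\dist(z,\pa\cP)$ to obtain \eqref{cone} for large $|z|$. For bounded $z$ it suffices to enlarge $C_\lambda$.
\end{proof}

\subsection{Conservation laws along an interface}

Assume that $u$ is nonconstant. Fix one ray, rotate so that $\mathbf e_\ell=(1,0)$, and drop the index $\ell$. Take a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. For $x\ge1$ define
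\[
v(x,y)=a_\pm+\chi\Big(\frac{|y|}{\kappa x}\Big)\big(u(x,y)-a_\pm\big),\qquad\pm y\ge0 .
\]
The slices $v(x):=v(x,\cdot)$ belong to $\cS$, and $v=u$ for $|y|\le2\kappa x$. By \eqref{cone}, $\Delta v-W_u(v)$ is $O(e^{-kx})$, and it is supported in $\{|y|\le3\kappa x\}$. Define the \emph{excess}
\[
F(X)=\int_1^X\Big(\frac12\|\pa_xv(x)\|_0^2+\cF(v(x))\Big)dx=E\big(v,(1,X)\times\R\big)-\sigma(X-1).
\]

\begin{lemma}\label{lem:comp}
Let $S=(x_1,x_2)\times\R$ with $x_1\ge1$. Let $w$ be a bounded map of finite energy on $S$ with $w=v$ on $\pa S$, and suppose that $|w-a_\pm|\le Ke^{-x/K}$ for $\kappa x\le\pm y\le2\kappa x$. Then
\[
E(v,S)\le E(w,S)+Ce^{-kx_1},
\]
where $C$ and $k$ depend only on $W$, $u$ and $K$.
\end{lemma}

\begin{proof}
On $D=S\cap\{|y|<2\kappa x\}$, compare $u$ with $\tilde w=\eta w+(1-\eta)u$, where $\eta=1-(\frac{|y|}{\kappa x}-1)_+^2$. Since $|\nabla\eta|^2\le C(1-\eta)$, convexity gives
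\[
|\nabla\tilde w|^2\le|\nabla w|^2+2|\nabla u|^2+C|w-u|^2 .
\]
Where $\eta\ne1$, the last two terms and $W(\tilde w)$ are $O(e^{-kx})$. The energy of $v$ in $S\setminus D$ is $O(e^{-kx_1})$.
\end{proof}

Let $T_{ij}=e(v)\delta_{ij}-\pa_iv\cdot\pa_jv$ be the stress tensor, and put
\[
H(x)=\int_\R T_{11}\,dy,\qquad P(x)=\int_\R T_{12}\,dy,\qquad \cM(x)=\int_\R yT_{11}\,dy .
\]
Note that $H=\sigma+\cF(v)-\frac12\|\pa_xv\|_0^2$.

\begin{lemma}\label{lem:cons}
We have $F(X)=o(X)$. There is $h\in\R$ such that
\begin{equation}\label{cons}
|H(x)-\sigma|+|P(x)|+|\cM(x)-\sigma h|\le Ce^{-kx}.
\end{equation}
The numbers $h=h_\ell$ associated with the different rays satisfy
\begin{equation}\label{balance}
\sum_\ell\sigma_\ell\mathbf e_\ell=0,\qquad\sum_\ell\sigma_\ell h_\ell=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda$ in \eqref{cone} is arbitrary, $\|v(X)-Q_L\|_1^2=o(X)$ for fixed $L$. Take $w=Q_L(y)$ for $2\le x\le X-1$, and interpolate linearly in $x$ to $v(1)$ and $v(X)$ on the two remaining unit strips. Lemma \ref{lem:comp} and \eqref{QL} give $F(X)\le C_L+Ce^{-kL}X+o(X)$. As $L$ is arbitrary, $F(X)=o(X)$.

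The identity $\pa_xT_{1j}+\pa_yT_{2j}=-(\Delta v-W_u(v))\cdot\pa_jv$ shows that
\[
|H'|+|P'|+|\cM'-P|\le Ce^{-kx}.
\]
Thus $H$ and $P$ converge exponentially. We have $|H-\sigma|\le F'$ and $|P|\le2\sqrt{F'(\sigma+F')}$, while $\liminf F'=0$. So the limits are $\sigma$ and $0$. It follows that $\cM$ also converges exponentially, which proves \eqref{cons}.

If $Z$ is a constant vector field or $Z(z)=z^\perp$, and $T$ is the stress tensor of $u$, then $TZ$ is divergence free. Integrate over the region bounded by the segments $\{R\mathbf e_\ell+y\mathbf e_\ell^\perp:|y|\le2\kappa R\}$ and by the arcs of the circle about $0$ that join their endpoints. The arcs contribute exponentially small terms. Up to such terms, the $\ell$-th segment contributes $(H\mathbf e_\ell+P\mathbf e_\ell^\perp)\cdot Z$ for constant $Z$, and $RP-\cM$ for $Z=z^\perp$. Letting $R\to\infty$ gives \eqref{balance}.
\end{proof}

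This proves Theorem \ref{thm:general}(i). For the rest of this section the pairs $(a_\ell^-,a_\ell^+)$ are strict.

\subsection{Finite excess and localization of the diffuse interface}

Apply Lemma \ref{lem:1d}(a) with $\delta=\delta_0/2$. It gives a transition point $y_0(x)$ for every slice with $\cF(v(x))\le\e$. By \eqref{cone}, $y_0(x)=o(x)$. We shall use twice the identity
\begin{equation}\label{moment}
y_0(x)H(x)=\cM(x)-\int_\R(y-y_0(x))\,T_{11}\,dy .
\end{equation}

\begin{lemma}\label{lem:finite}
The excess $F$ is bounded.
\end{lemma}

\begin{proof}
Let $X$ be large with $F'(X)\le\e$, and write $y_0=y_0(X)$. The integrand in \eqref{moment} is supported in $\{|y-y_0|\le CX\}$. Integrating \eqref{tail} over $0<t<CX$, we find
\[
\int_\R|y-y_0|\,|T_{11}|\,dy\le C+CX\cF(v(X))+CX\|\pa_xv(X)\|_0^2 .
\]
So \eqref{cons} and \eqref{moment} give $|y_0|\le C+CXF'(X)$.

Fix $U\in\cZ_0$ and take
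\[
w(x,y)=U\Big(y-y_0\,\frac{x-2}{X-3}\Big),\qquad2\le x\le X-1 .
\]
The excess of $w$ on this strip is $\sigma y_0^2/(2(X-3))$. Interpolate linearly to $v(1)$ and $v(X)$ as before. The cost is bounded, because $\|v(X)-U(\cdot-y_0)\|_1\le C$ by Lemma \ref{lem:1d}. Since $y_0=o(X)$, Lemma \ref{lem:comp} applies with $K$ independent of $X$, and yields
\[
F(X)\le C_2+C_2XF'(X)^2 .
\]

Suppose that $F$ is unbounded, and put $F_1=F-C_2$. Then $F_1'\ge\sqrt{F_1/(C_2X)}$ for all large $X$. We have just shown this when $F'\le\e$, and when $F'>\e$ it follows from $F_1=o(X)$. Integration gives $\sqrt{F_1}\ge\sqrt{X/C_2}-C$, which contradicts $F=o(X)$.
\end{proof}

\begin{lemma}\label{lem:local}
As $x\to\infty$, the quantities $\|\pa_xv(x)\|_0$, $\|\pa_xv(x)\|_{L^\infty}$ and $\cF(v(x))$ tend to $0$. Moreover,
\begin{equation}\label{vdecay}
|v(x,y)-a_\pm|+|\nabla v(x,y)|\le Ce^{-k|y|}\qquad\text{for }x\ge1,\ \pm y\ge0 .
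\end{equation}
\end{lemma}

\begin{proof}
Interior estimates for $\Delta\pa_xu=W_{uu}(u)\pa_xu$, together with \eqref{cone}, give
\[
\|\pa_xv(x)\|_0^2+\|\pa_xv(x)\|_{L^\infty}^2\le C\big(F(x+1)-F(x-1)\big)+Ce^{-kx}\to0 .
\]
Then $\cF(v(x))\to0$ by \eqref{cons}, so $y_0(x)$ is defined for all large $x$.

For large $x$ and $|x-x'|\le1$, the slices $v(x)$ and $v(x')$ differ by at most $\delta_0/2$. This forces $|y_0(x)-y_0(x')|\le2L$. Hence $|y_0(x)-y_0(x')|\le2L(1+|x-x'|)$ for all large $x$ and $x'$.

Consequently, if $|y|\le\kappa x$ and $\pm(y-y_0(x))\ge C$, then $|u-a_\pm|\le\delta_0$ on the disc of radius $c|y-y_0(x)|$ about $(x,y)$. Using Lemma \ref{lem:clear} for $|y|\le\kappa x$ and \eqref{cone} for $|y|\ge\kappa x$, we get
\[
|v-a_\pm|+|\nabla v|\le Ce^{-k|y-y_0(x)|}\qquad\text{for }\pm(y-y_0(x))\ge0 .
\]
The integral in \eqref{moment} is therefore bounded. By \eqref{cons}, $y_0(x)$ is bounded too, and \eqref{vdecay} follows.
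\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Estimate \eqref{decay} follows from \eqref{vdecay} along each ray and from \eqref{cone}.

The energy outside the cones $\{|y|\le\kappa x\}$ about the rays is finite. Within such a cone, the energy in $\{x<R\}$ equals $\sigma R+\mathrm{const}+o(1)$ by Lemma \ref{lem:finite}. Replacing $\{x<R\}$ by $B_R$ changes it by at most $C\int y^2R^{-1}e^{-k|y|}dy=O(R^{-1})$. This gives the expansion of $E(u,B_R)$.

By \eqref{vdecay} and the $C^{2,\alpha}$ bound, $x\mapsto v(x)$ is a continuous curve with precompact range in $\cS$. Its limit set is $\omega$, which is thus nonempty, compact and connected. By Lemma \ref{lem:local}, $\omega\subset\cZ$. Passing to the limit in $\cM(x)\to\sigma h$ shows that every element of $\omega$ has center $h$. The last identity in (ii) is \eqref{balance}.
\end{proof}

\subsection{Convergence to a single connection}

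Define the remaining excess
\[
\cE(x)=\int_x^\infty\Big(\frac12\|\pa_xv\|_0^2+\cF(v)\Big)dx' .
\]
A \emph{path} is a continuous map $\Gamma:[0,1]\to\cS$ that is Lipschitz for the $L^2$ norm. Its \emph{length} is
\[
\cL(\Gamma)=\int_0^1\sqrt{2\cF(\Gamma)}\,\|\Gamma'\|_0\,dt .
\]
This is the metric used in \cite{MS}. Translating a connection gives a path of length zero.

\begin{lemma}\label{lem:path}
Let $\Gamma$ join $v(x)$ to some $U\in\omega$. Suppose that every map $w=\Gamma(t)$ satisfies
\begin{equation}\label{Kdecay}
|w(y)-a_\pm|\le Ke^{-|y|/K}\qquad\text{for }\pm y\ge0 .
\end{equation}
Then $\cE(x)\le\cL(\Gamma)+Ce^{-kx}$, where $C$ and $k$ depend only on $W$, $u$ and $K$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and traverse $\Gamma$ with $L^2$ speed $\sqrt{2(\cF+\eta)}$, starting at the abscissa $x$. This produces a map on a strip of finite width, with excess at most $\int\sqrt{2(\cF(\Gamma)+\eta)}\|\Gamma'\|_0$. Choose $x_n\to\infty$ with $v(x_n)\to U$. Continue the map by $U$ up to $x_n-1$, and then interpolate linearly to $v(x_n)$. The added excess tends to $0$. Apply Lemma \ref{lem:comp}, let $n\to\infty$, and then let $\eta\to0$.
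\end{proof}

\begin{rmk}\label{rmk:exact}
Suppose that all the other rays point into $\{x<0\}$. By \eqref{cone}, $u(x,\cdot)\in\cS$ for every $x\in\R$, and a cutoff at large $|y|$ shows that $u$ minimizes on every vertical strip of finite width. We may then use $u$ in place of $v$. The same proof gives $\cE(x)\le\cL(\Gamma)$ for every $x\in\R$ and every path from $u(x,\cdot)$ to $\omega$, with no error term and without \eqref{Kdecay}.
\end{rmk}

Given $U\in\cZ$, let $\cK=\ker\mathcal T_U$, and let $\Pi$ be the $L^2$ orthogonal projection onto $\cK$.

\begin{lemma}\label{lem:LS}
We have $U'\in\cK$ and $\dim\cK\le m$. There is a $C^1$ map $\Lambda$ from a ball about $0$ in $\cK$ into $\cS$, with $\Lambda(0)=U$ and $\Pi(\Lambda(\xi)-U)=\xi$, that has the following properties. Put $f=\cF\circ\Lambda$.
\begin{enumerate}
\item[(a)] For $w$ in a neighborhood $\mathcal O\subset\cS$ of $U$ and $\xi=\Pi(w-U)$,
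\begin{equation}\label{LS}
\cF(w)\ge f(\xi)+c\|w-\Lambda(\xi)\|_1^2 ,
\end{equation}
and $\cF\le\cF(w)$ on the segment from $w$ to $\Lambda(\xi)$.
\item[(b)] The maps $\Lambda(\xi)$ satisfy \eqref{Kdecay} with a common $K$.
\item[(c)] If $W$ is analytic, so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi,\psi\in\cK$, the Wronskian $\varphi'\cdot\psi-\varphi\cdot\psi'$ is constant and hence zero. The Cauchy data of the elements of $\cK$ thus form an isotropic subspace of the symplectic space $\R^{2m}$. So $\dim\cK\le m$.

The functional $\cF$ is $C^2$ on $\cS$, and its Hessian at $U$ is the quadratic form of $\mathcal T_U\ge0$. Since $W_{uu}(a_\pm)>0$, the essential spectrum of $\mathcal T_U$ is positive, and the form is $H^1$-coercive on $\cK^\perp$. Hence $\psi\mapsto\cF(U+\xi+\psi)$ is uniformly convex on a small ball of $\cK^\perp\cap H^1$, for small $\xi$. The implicit function theorem gives its critical point $\psi(\xi)$, of class $C^1$ in $\xi$. Set $\Lambda(\xi)=U+\xi+\psi(\xi)$. Then (a) follows from uniform convexity.

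If $W$ is analytic, then $\cF$ is analytic near $U$, because $H^1(\R)$ is a Banach algebra embedded in $L^\infty$. The analytic implicit function theorem gives (c).

Finally, for $w=\Lambda(\xi)$ the function $w''-W_u(w)$ lies in a bounded subset of $\cK$, and the elements of $\cK$ decay exponentially. For large $\pm y$, uniformly in $\xi$, we get $(|w-a_\pm|^2)''\ge c|w-a_\pm|^2-Ce^{-k|y|}$. The comparison principle gives (b).
\end{proof}

By \eqref{LS}, the connections in $\mathcal O$ are exactly the maps $\Lambda(\xi)\in\mathcal O$ with $f(\xi)=0$.

\begin{lemma}\label{lem:trap}
Let $U_*=\Lambda(\xi_*)\in\omega\cap\mathcal O$ and $p\in(\frac12,1]$. Suppose that each $\xi$ near $\xi_*$ can be joined to $\xi_*$ by a rectifiable curve in the domain of $\Lambda$ on which $\int\sqrt f\,|d\xi|\le Cf(\xi)^p$. Then $\omega=\{U_*\}$. The norm $\|v(x)-U_*\|_0$ decays exponentially if $p=1$, and like a negative power of $x$ if $p<1$.
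\end{lemma}

\begin{proof}
Suppose that $v(x)$ is close to $U_*$ in $H^1$, and put $\xi=\Pi(v(x)-U)$. Join $v(x)$ to $\Lambda(\xi)$ by a segment, which has length at most $C\cF(v(x))$ by Lemma \ref{lem:LS}(a). Continue to $U_*$ along the image of the given curve. By \eqref{vdecay} and Lemma \ref{lem:LS}(b), Lemma \ref{lem:path} applies and gives
\[
\cE(x)\le C\cF(v(x))^p+Ce^{-kx}.
\]
Thus $\cE_1=\cE+e^{-kx}$ satisfies $\cE_1\le C(-\cE_1')^p$. With $\beta=1-\frac1{2p}>0$, it follows that
\begin{equation}\label{length}
\|\pa_xv\|_0\le\sqrt{-2\cE_1'}\le C(-\cE_1')\,\cE_1^{-1/(2p)}=-\frac C\beta\,(\cE_1^\beta)' .
\end{equation}

The $L^2$ and $H^1$ topologies agree on the compact closure of $\{v(x):x\ge1\}$. So there is $r>0$ such that \eqref{length} holds whenever $\|v(x)-U_*\|_0\le r$. Choose $x_0$ with $\|v(x_0)-U_*\|_0<r/2$ and $C\beta^{-1}\cE_1(x_0)^\beta<r/2$. By \eqref{length}, $v(x)$ cannot leave the ball of radius $r$ for $x\ge x_0$. It therefore converges, necessarily to $U_*$, and $\|v(x)-U_*\|_0\le C\cE_1(x)^\beta$. The rates follow from $\cE_1'\le-c\,\cE_1^{1/p}$.
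\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(iii)]
It suffices to prove convergence in $L^2$. Interpolation with the $C^{2,\alpha'}$ bound, $\alpha'>\alpha$, then gives \eqref{conv} and the rates. We apply Lemma \ref{lem:LS} at a point $U\in\omega$.

\emph{Case} (c). Choose $U$ nondegenerate. Then $\dim\cK=1$, and the points $\Pi(U(\cdot-t)-U)$ with $t$ small cover a neighborhood of $0$ in $\cK$. So $f=0$ near $0$, and Lemma \ref{lem:trap} applies with $p=1$.

\emph{Case} (b). We use two theorems of {\L}ojasiewicz on the analytic function $f\ge0$; see \cite[\S\S2, 6]{BM}. First, $|\nabla f|\ge cf^{1-\theta}$ near $0$ for some $\theta\in(0,\frac12]$. Second, every zero of $f$ close enough to $0$ can be joined to $0$ by a rectifiable curve of zeros lying in a prescribed neighborhood of $0$.

Along the flow $\dot\xi=-\nabla f(\xi)$ we have $-\frac d{dt}f^\theta\ge c\theta|\dot\xi|$. The trajectory starting at a small $\xi$ therefore has length at most $Cf(\xi)^\theta$ and ends at a zero of $f$. Continue from there to $0$ through zeros of $f$. Lemma \ref{lem:trap} applies with $p=\frac12+\theta$.

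\emph{Case} (a). Suppose that $\omega$ has more than one point. By case (c) and Lemma \ref{lem:LS}, $\dim\cK=2$. Use coordinates $\xi=-\xi_1U'+\xi_2\varphi$ on $\cK$, where $\varphi\perp U'$. A compact connected metric space with more than one point has nontrivial connected subsets in every neighborhood of each of its points. Let $\omega'\subset\omega$ be such a subset, very close to $U$.

For $V\in\omega'$ and small $|t|$, put
\[
\pi(V,t)=\Pi\big(V(\cdot-t)-U\big).
\]
These points are zeros of $f$, and $\pa_t\pi$ is close to $(1,0)$. So there is $r>0$ such that, if $\omega'$ is close enough to $U$, each curve $\pi(V,\cdot)$ contains the graph of a function $g_V$ over $\{|\xi_1|\le r\}$. Moreover $\pi(V,0)$ lies on this graph with $|\xi_1|<r$, and $g_V(\xi_1)$ is continuous in $(V,\xi_1)$.

The graphs are pairwise disjoint. Indeed, $\pi(V,t)=\pi(\tilde V,\tilde t)$ implies $V(\cdot-t)=\tilde V(\cdot-\tilde t)$ by \eqref{LS}. Since $V$ and $\tilde V$ have the same center, $t=\tilde t$ and $V=\tilde V$.

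Choose $V_1,V_2,V_3\in\omega'$ with $g_{V_1}<g_{V_2}<g_{V_3}$. As $\omega'$ is connected, every point between the graphs of $g_{V_1}$ and $g_{V_3}$ lies on one of the graphs. Thus $f$ vanishes in a neighborhood of $\xi_*=\pi(V_2,0)$. Lemma \ref{lem:trap} with $p=1$ gives $\omega=\{V_2\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{rate}, the given triple junction map is the map $u_\cP$ of Theorem \ref{thm:general}. Its three unit vectors are distinct, so \eqref{balance} gives
\[
\sigma_1=|\sigma_2\mathbf e_2+\sigma_3\mathbf e_3|<\sigma_2+\sigma_3 ,
\]
and likewise for the other indices. All three pairs are therefore strict, and parts (ii) and (iii)(a) of Theorem \ref{thm:general} apply.

By \eqref{balance}, $\sum_\ell\sigma_\ell(z\cdot\mathbf e_\ell^\perp-h_\ell)=0$ for every $z$. Hence the three lines $\{z\cdot\mathbf e_\ell^\perp=h_\ell\}$, no two of which are parallel, pass through one point $z_0$. Moving the origin to $z_0$ gives \eqref{conv} with centered connections. If no sector is acute, the points $x\mathbf e_\ell+y\mathbf e_\ell^\perp$ with $|y|\ge\kappa x$ are at distance at least $\kappa x$ from $\pa\cP$. The last assertion then follows from \eqref{decay} and interior estimates.
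\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Throughout this section $N=3$ and all three tensions equal $\sigma$. All pairs are then strict. By \eqref{balance}, the blow-down of a triple junction solution has angles $2\pi/3$, so Remark \ref{rmk:exact} applies to each of its rays.

\subsection{Existence and compactness of triple junction solutions}

The existence theorems in \cite{AG,SS} are stated for $m=2$. We need existence in higher target dimension, together with a compactness statement.

\begin{lemma}\label{lem:sperner}
Let $W_n\to W$ be admissible and let $R_n\to\infty$. Let $u_n$ minimize the energy with potential $W_n$ in $B_{R_n}$, with $|u_n|\le M$ and $E(u_n,B_{R_n})\le(3\sigma+o(1))R_n$. Suppose that $u_n(R_n\,\cdot)$ converges in $L^1(B_1)$ to a triple junction map. Then a subsequence of translates of $u_n$ converges in $C^2_{loc}$ to a triple junction solution for $W$.
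\end{lemma}

\begin{proof}
Fix $\delta\in(0,\delta_0]$ so that, for all the potentials, $d(p,a_i)\le\sigma/100$ when $|p-a_i|\le\delta$. Let $L$ be a large constant, chosen below in terms of $W$. Say that $z$ has \emph{color} $i$ if $|u_n-a_i|\le\delta$ on $B_L(z)$.

By the gradient bound, an uncolored point $z\in B_{R_n/2}$ satisfies $E(u_n,B_{L+1}(z))\ge c$. By \eqref{linear} and Fubini's theorem, the uncolored part of any disc of radius $\rho\ge1$ in $B_{R_n/2}$ has area at most $C_L\rho$. In particular, every point of $B_{R_n/5}$ is within distance $C_L$ of a colored point.

Fix $\eta>0$. By Lemma \ref{lem:clear}, for large $n$ each circle $\pa B_r$ with $\eta R_n\le r\le(1-\eta)R_n$ contains all three colors and satisfies $E_T(r)\ge3\sigma-o(1)$. Since $\eta$ is arbitrary, the energy bound gives $E_T(r)\le\frac72\sigma$ for all $r<R_n$ outside a set of measure $o(R_n)$. Choose such an $r$ in $(R_n/10,R_n/6)$ for which the uncolored part of $\pa B_r$ has length at most $C_L$.

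Each change of color along $\pa B_r$ costs at least $0.98\,\sigma$, so there are exactly three changes. Thus $\pa B_r$ splits into three arcs, and every point of the $i$-th arc is within $C_L$ of a point of color $i$. Triangulate $B_r$ by cells of diameter at most $1$. Label each boundary vertex by its arc, and each interior vertex by a color that occurs within distance $C_L$. Sperner's lemma gives a point $z_n\in\overline{B_r}$ within $C_L+1$ of all three colors.

A subsequence of $u_n(z_n+\cdot)$ converges to a minimizing solution $u$ for $W$. For each $i$ there is a disc of radius $L$ on which $|u-a_i|\le\delta$. Proposition \ref{prop:mono}, applied in $B_{4R_n/5}(z_n)$, shows that $\Theta\le\frac{15}4\sigma$ for $u$. By Theorem \ref{thm:general}, $\Theta=\ell_0\sigma$, so $u$ has two or three rays.

Suppose it has two. They are opposite by \eqref{balance}, and we place them on the $x$-axis. Then $u(x,\cdot)$ approaches $\cZ$ as $x\to\pm\infty$. Any two connections can be joined by two translations and a segment between elements of the compact set $\cZ_0$. This path has length at most $C(W)$. Remark \ref{rmk:exact}, with $x\to-\infty$, now gives
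\[
\int_\R\cF(u(x,\cdot))\,dx\le C(W).
\]
However, every vertical line through the disc on which $u$ is near the third well has $\cF\ge0.98\,\sigma$. This is a contradiction if $L>C(W)/\sigma$.
\end{proof}

\begin{proposition}\label{prop:exist}
\leavevmode
\begin{enumerate}
\item[(a)] For any $m$, triple junction solutions exist.
\item[(b)] Let $W_n\to W$ be admissible. Let $u_n$ be triple junction solutions for $W_n$ with a common blow-down $u_\cP$, one of whose rays is the positive $x$-axis. Then a subsequence of translates converges to a triple junction solution $u$ for $W$ with blow-down $u_\cP$, and $\|u_n(x,\cdot)-u(x,\cdot)\|_1\to0$ for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $u_\cP=\sum a_i\chi_{D_i}$ have angles $2\pi/3$. Let $w_R$ be the map $w$ from the proof of Proposition \ref{prop:mono}, built with three jumps on the rays of $\cP$ and projected onto $\{|p|\le M\}$. The projection does not increase the energy. So the energy of $w_R$ is at most $(3\sigma+o(1))R$ in each of $B_R$ and $B_{2R}\setminus B_R$. Let $u_R$ be a minimizer in $B_R$ with boundary values $w_R$ and $|u_R|\le M$, and extend it by $w_R$. By Lemma \ref{lem:sperner}, it suffices to show that $u_R(R\,\cdot)\to u_\cP$ in $L^1(B_2)$.

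The functions $\phi_i=(\frac\sigma2-d(a_i,u_R))_+$ are positive on disjoint sets, so $\sum_i|\nabla\phi_i|\le e(u_R)$. By BV compactness, a subsequence of $u_R(R\,\cdot)$ converges to a map $\sum a_i\chi_{G_i}$. Here $G_i=D_i$ in $B_2\setminus B_1$, and the interfaces in $B_2$ have total length at most $6$.

We use the paired calibration of \cite{LM}. Let $\nu_i$ be the unit bisector of $D_i$. The quantity $\sum_i\int_{B_2}\nu_i\cdot D\chi_{G_i}$ depends only on the boundary values, so it equals $6\sqrt3$. On the interface between $G_i$ and $G_j$ the integrand is $(\nu_i-\nu_j)\cdot\mathbf n\le\sqrt3$, where $\mathbf n$ points into $G_i$. Hence $\mathbf n=(\nu_i-\nu_j)/\sqrt3$ almost everywhere. It follows that $\chi_{G_i}$ is nondecreasing in the directions of both edges of $D_i$. From any point of $B_1\setminus\overline{D_i}$, one of these directions leads to $B_2\setminus B_1$ without entering $D_i$. So $G_i\subset D_i$ for each $i$, and therefore $G_i=D_i$.

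(b) By Theorem \ref{thm:general}, Lemma \ref{lem:sperner} applies if $R_n$ grows fast enough. Translate the $u_n$ accordingly. We have $\Theta=3\sigma$ for $u$ and for each $u_n$. Choose $R_0$ with $G(R_0)>2\sigma$ for $u$. The same inequality holds for $u_n$ when $n$ is large. Thus \eqref{R0} holds with a fixed $R_0$, and \eqref{rate} and \eqref{cone} hold uniformly in $n$. The former shows that $u$ has blow-down $u_\cP$. The latter gives uniform exponential decay on each vertical line, and hence convergence of the slices in $H^1$.
\end{proof}

\subsection{Potentials with prescribed sets of connections}

It suffices to treat $m=3$. For larger $m$ we add the squares of the extra variables to $W$; these components then vanish for every bounded solution.

Write points of $\R^3$ as $(s,\zeta)\in\R\times\mathbb C$, and let
\[
\Phi=s-\frac{s^3}3-s|\zeta|^2,\qquad W_\Phi=\frac12|\nabla\Phi|^2=\frac12(1-s^2-|\zeta|^2)^2+2s^2|\zeta|^2 .
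\]
This is a rotationally symmetric version of the two-field model of \cite{BSR,SV}. The zeros of $W_\Phi$ are $a_\pm=(\pm1,0)$ and the circle $\{s=0,\ |\zeta|=1\}$. For a potential $W_\Phi+V$ with $V\ge0$, and a map $w$ going from $a_-$ to $a_+$,
\begin{equation}\label{bogo}
J(w)=\frac43+\int_\R\Big(\frac12|w'-\nabla\Phi(w)|^2+V(w)\Big)dy .
\end{equation}

Along solutions of $w'=\nabla\Phi(w)$, the argument of $\zeta$ is constant, and both $s+|\zeta|$ and $s-|\zeta|$ solve $t'=1-t^2$. The solutions going from $a_-$ to $a_+$ are therefore the translates of
\[
U_q(y)=\frac{\big((1-|q|^2)\sinh2y,\ 2q\big)}{(1-|q|^2)\cosh2y+1+|q|^2},\qquad q\in\mathbb C,\ |q|<1 .
\]
The map $(y,q)\mapsto U_q(y)$ is a diffeomorphism onto $\{|s|+|\zeta|<1\}$. Along $U_q$, the modulus $|\zeta|$ has its maximum $|q|$ at $y=0$. By symmetry $U_q$ has center $0$.

Take smooth functions $\psi,\chi\ge0$. Let $\psi$ be positive exactly on $(\frac12,\frac34)$, and let $\chi$ be supported in $(\frac34,\frac54)$ with $\chi(1)>0$. Set
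\[
W_*=W_\Phi+\mu\,\psi(|\zeta|)+\chi(|\zeta|)\big(|\zeta|-\operatorname{Re}\zeta\big).
\]
This potential satisfies (H), with wells $a_-$, $a_+$ and $b=(0,1)$. We have $d(a_-,a_+)=\frac43$ by \eqref{bogo}, and $d(b,a_-)=d(b,a_+)$ by the symmetry $s\mapsto-s$. For $\mu=0$ the latter distance is $\frac23$, since the segment from $b$ to $a_+$ is a flow line of $\nabla\Phi$. It is continuous in $\mu\ge0$ and tends to infinity with $\mu$. Fix $\mu>0$ so that all three tensions equal $\sigma=\frac43$.

Take a connection from $b$ to $a_+$ and replace $s$ by $|s|$. The result is again a connection, so it solves the Euler--Lagrange equation. Since $|\pa_sW_*|\le C|s|$, it has $s>0$ everywhere. Hence, for small $y_1>0$, the compact set $\{U_q(y):|y|\le y_1,\ |q|\le\frac35\}$ misses this connection and its mirror image. Fix a smooth $\beta\ge0$ supported in $[-y_1,y_1]$ with $\int\beta=1$.

Let $g\ge0$ be a smooth function supported in $\{|q|\le\frac35\}$ that has a zero in $\{|q|\le\frac12\}$. Define
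\[
V_g(U_q(y))=\beta(y)g(q),\qquad W_g=W_*+V_g ,
\]
with $V_g=0$ outside $\{|s|+|\zeta|<1\}$. Then $W_g$ is smooth and satisfies (H), and all its tensions equal $\frac43$. By \eqref{bogo}, for the pair $(a_-,a_+)$ we have
\begin{equation}\label{Zg}
\cF(U_q)=g(q)\ \text{ if }|q|\le\tfrac12,\qquad \cZ_0=\{U_q:|q|\le\tfrac12,\ g(q)=0\}.
\end{equation}

We now choose the spiral. For $t\ge0$ let
\[
\gamma(t)=-\frac14+r(t)e^{i\vartheta(t)},\qquad r(t)=\frac18+\frac58e^{-t},
\]
where $\vartheta$ is smooth, $\vartheta(t)=0$ for $t\le2$, and $\vartheta(t)=t$ for $t\ge3$. Note that $r(2)<\frac14$. The curve $\gamma$ is embedded and lies in $\{|q|<\frac12\}$ for $t>0$. It first runs along the segment $[0,\frac12]$ and then winds onto the circle $\cC=\{|q+\frac14|=\frac18\}$. Its closure is $Y=\gamma([0,\infty))\cup\cC$.

Choose $g_0$ as above with three properties: it vanishes on $[0,\frac35]$; its zero set in $\{|q|\le\frac12\}$ is $Y$; and $D^2g_0(\gamma(t))\ne0$ for all $t>0$. Such a function is obtained as a series with rapidly decreasing positive coefficients. Its terms are bump functions supported off $Y\cup[0,\frac35]$, and products of $\dist(\cdot,Y)^2$ with bump functions supported in small discs about points $\gamma(t)$.

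Write $W^\circ=W_{g_0}$, and let $\cF^\circ$ and $\cZ^\circ$ refer to this potential and the pair $(a_-,a_+)$. By construction,
\begin{equation}\label{retract}
W^\circ(s,|\zeta|)\le W^\circ(s,\zeta).
\end{equation}
From now on we rotate or reflect the plane so that each triple junction solution has its $(a_-,a_+)$ interface along the positive $x$-axis, with $a_+$ above it. The set $\omega$ refers to this interface. As in Remark \ref{rmk:exact}, we work with the slices $u(x):=u(x,\cdot)$.

\begin{lemma}\label{lem:planar}
If $u=(s,\zeta)$ is a triple junction solution for $W^\circ$, then $\zeta$ is real and positive.
\end{lemma}

\begin{proof}
For any map $u=(s,\zeta)$, put $\hat u=(s,|\zeta|)$. By \eqref{retract}, $e(\hat u)\le e(u)$.

We start with an observation valid in one or two variables. Suppose that $u$ and $\hat u$ are both bounded solutions, that $e(u)=e(\hat u)$, and that $b$ lies in the closure of the range of $u$. The function $V_{g_0}$ and the last term of $W_*$ attain their minimum on the half-plane $\{\zeta\ge0\}$, so their gradients vanish there. Hence $\big|\Delta|\zeta|\big|\le C|\zeta|$, and $|\zeta|>0$ by the strong maximum principle. The equality $|\nabla\zeta|=\big|\nabla|\zeta|\big|$ then makes $\zeta/|\zeta|$ constant. The constant is $1$, because $u$ approaches $b$.

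This observation shows that every connection between $b$ and $a_\pm$ has $\zeta>0$. Let $u$ be a triple junction solution. Theorem \ref{thm:general}(ii) and Lemma \ref{lem:local}, applied along its two other rays, give
\begin{equation}\label{band}
\|u-\hat u\|_{H^1((-n-1,-n)\times\R)}\to0\qquad\text{as }n\to\infty .
\end{equation}

Choose $X_n\to\infty$ with $u(X_n)\to U_q(\cdot-h)\in\omega$, where $q\in Y$. Then $\hat u(X_n)\to U_{|q|}(\cdot-h)$ in $H^1$. The curve $\gamma$ passes through $|q|$, and it passes through $q$ or arbitrarily near it. So there are paths $\Gamma_n$ from $\hat u(X_n)$ to $U_q(\cdot-h)$ with $\cL(\Gamma_n)\to0$.

Let $\tilde u$ be a Lipschitz map that equals $\hat u$ outside a compact set. We build a competitor for $u$ on a vertical strip. Interpolate linearly from $u$ to $\hat u$ on $\{-n-1<x<-n\}$, use $\tilde u$ on $\{-n<x<X_n\}$, and continue along $\Gamma_n$ as in the proof of Lemma \ref{lem:path}. By minimality and \eqref{band},
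\[
E(u,S_n)\le E(\tilde u,S_n)+o(1),\qquad S_n=(-n-1,X_n)\times\R .
\]
The choice $\tilde u=\hat u$ gives $e(u)=e(\hat u)$ almost everywhere. A general $\tilde u$ then shows that $\hat u$ is minimizing, and hence a solution. The observation applies.
\end{proof}

\begin{lemma}\label{lem:start}
For each $\eta>0$ there is $\tau>0$ with the following property. Let $g_1\ge0$ be such that $W_{g_0+g_1}$ is defined and $\|g_1\|_{C^2}\le\tau$. Then every triple junction solution for $W_{g_0+g_1}$ has a slice within $H^1$ distance $\eta$ of a translate of some $U_q$ with $q\in[0,\frac12]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_n$ with $g_1=g_{1,n}\to0$ in $C^2$. The corresponding potentials form an admissible sequence converging to $W^\circ$. By Proposition \ref{prop:exist}(b), a subsequence of translates converges to a triple junction solution $u$ for $W^\circ$, and each slice converges in $H^1$. By Lemma \ref{lem:planar} and \eqref{Zg}, the limit profiles of $u$ are translates of maps $U_q$ with $q\in[0,\frac12]$. So some slice of $u$ is within $\eta/2$ of one of them. This contradicts the choice of $u_n$ for large $n$.
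\end{proof}

To record the position of a slice along the spiral, note that
\begin{equation}\label{bilip}
|q-q'|\le C_3\|U_q-U_{q'}(\cdot-h)\|_0\qquad\text{for }|q|,|q'|\le\tfrac12,\ h\in\R .
\end{equation}
For large $|h|$ this is clear. For bounded $h$ it holds because the inverse of $(y,q)\mapsto U_q(y)$ is Lipschitz on compact sets. Define on $\cS$
\[
\varrho(w)=\inf\Big\{\big|q+\tfrac14\big|+C_3\|w-U_q(\cdot-h)\|_0:\ q\in Y,\ h\in\R\Big\}.
\]
The function $\varrho$ is translation invariant and $C_3$-Lipschitz for the $L^2$ norm. By \eqref{bilip}, $\varrho(U_q)=|q+\frac14|$ for $q\in Y$.

\begin{lemma}\label{lem:MB}
For each integer $j\ge2$ there are $\phi_j,A_j>0$ with the following property. If $\cF^\circ(w)\le\phi_j$ and $r(j+1)\le\varrho(w)\le r(j)$, then for some $t\ge j-1$ and $h\in\R$,
\[
\|w-U_{\gamma(t)}(\cdot-h)\|_1^2\le A_j\cF^\circ(w)\le1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:1d}(b) and compactness, it suffices to prove the inequality for $w$ near $U=U_{\gamma(t_0)}$, where $t_0\in[j,j+1]$. Let $V=W^\circ-W_\Phi$. By \eqref{bogo}, the second variation at $U$ is
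\[
\int_\R\Big(|\varphi'-D^2\Phi(U)\varphi|^2+D^2V(U)[\varphi,\varphi]\Big)dy ,
\]
and both terms are nonnegative. The first vanishes only if $\varphi=cU'+D_qU_q[\dot q]$ for some $c\in\R$ and $\dot q\in\mathbb C$, where $q=\gamma(t_0)$. For such $\varphi$, the second term integrates to $D^2g_0(\gamma(t_0))[\dot q,\dot q]$. Since this Hessian is not zero, $\dim\cK\le2$.

The family $U_{\gamma(t)}(\cdot-h)$ consists of connections. Its derivatives in $t$ and $h$ at $(t_0,0)$ are independent elements of $\cK$. The points $\Pi(U_{\gamma(t)}(\cdot-h)-U)$ therefore cover a neighborhood of $0$ in $\cK$. So $\Lambda(\xi)$ belongs to this family for all small $\xi$, and the inequality is \eqref{LS}.
\end{proof}

\subsection{Minimizers follow the spiral}

For each integer $i\ge0$, choose a smooth function $0\le\psi_i\le1$ supported in $\{|q|\le\frac35\}\setminus\cC$. We require that $\psi_i(\gamma(t))$ be positive for $t\in[i,i+1]$ and zero for $t\notin(i-\frac12,i+\frac32)$. Our potential is
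\[
W=W_{g_0+g_1},\qquad g_1=\sum_{i\ge0}\e_i\psi_i ,
\]
where $0<\e_i\le4^{-i}$ and $\e_i\|\psi_i\|_{C^{i+2}}\le2^{-i}$. Further smallness conditions on the $\e_i$ are imposed in Step 2. The potential $W$ is smooth and $\cF\ge\cF^\circ$. By \eqref{Zg}, $\cZ_0=\{U_q:q\in\cC\}$.

Triple junction solutions for $W$ exist by Proposition \ref{prop:exist}(a). Let $u$ be any one of them. We show that $\omega$ is a circle.

\medskip
\emph{Step 1: an upper bound for $\cE$.} There is $C_4$, independent of $u$ and of the $\e_i$, such that
\begin{equation}\label{star}
\cE(x)\le C_4\|u(x)-U_{\gamma(t)}(\cdot-h)\|_1^2+\tau_j,\qquad\tau_j:=C_4\!\!\sum_{i\ge\max(j-1,0)}\!\!\sqrt{\e_i},
\end{equation}
whenever $t\ge j\ge0$ and the norm is at most $1$.

To see this, let $U=U_{\gamma(t)}(\cdot-h)$ and $\|\varphi\|_1\le1$. We have $\cF(U+\varphi)+\cF(U-\varphi)\le2\cF(U)+C\|\varphi\|_1^2$ and $\cF\ge0$. So the segment from $U+\varphi$ to $U$ has length at most $C\|\varphi\|_1^2+Cg_1(\gamma(t))$.

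Fix an element of $\omega$; it is a translate of some $U_q$ with $q\in\cC$. From $U$, follow the spiral until it is as close as we wish to $q$. Then move to $q$ along a short segment in the $q$-plane, and finally translate. By \eqref{Zg}, the length of this part is at most $C\int_t^\infty\sqrt{g_1(\gamma)}\,dt'$, up to an arbitrarily small error. Remark \ref{rmk:exact} now gives \eqref{star}.

\medskip
\emph{Step 2: choice of the $\e_i$.} For $j\ge2$, put $B_j=\max(1,C_4A_j)$. Choose $\eta_j\in(0,\phi_j]$ such that
\begin{equation}\label{etaj}
4C_3\sqrt{B_j\eta_j}<r(j)-r(j+1),
\end{equation}
and such that
\begin{equation}\label{near}
\cE(x)\le\eta_j\quad\Longrightarrow\quad\dist_{L^2}(u(x),\cZ^\circ)\le e^{-2j}.
\end{equation}
The last requirement can be met independently of $u$ and of the $\e_i$. Indeed, by Lemma \ref{lem:1d}(b), $\cF\ge\cF^\circ\ge c_j>0$ at $L^2$ distance at least $\frac12e^{-2j}$ from $\cZ^\circ$. The slices of $u$ approach $\cZ\subset\cZ^\circ$. So if the distance exceeds $e^{-2j}$ at $x$, then
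\[
\cE(x)\ge\int_x^\infty\sqrt{2\cF}\,\|\pa_xu\|_0\ge\tfrac12e^{-2j}\sqrt{2c_j}.
\]

Next choose $\eta\in(0,1]$ with $C_4\eta^2\le\eta_2/2$ and $C_3\eta<\frac14-r(2)$, and take $\tau$ from Lemma \ref{lem:start}. None of these numbers depends on $u$ or on the $\e_i$. We can therefore fix the $\e_i$ so small that
\begin{equation}\label{eps}
\|g_1\|_{C^2}\le\tau,\qquad\tau_0\le\eta_2/2,\qquad2\tau_{j-1}\le\eta_{j+1}\quad\text{for all }j\ge2 .
\end{equation}

\medskip
\emph{Step 3: induction along the spiral.} By Lemma \ref{lem:start}, \eqref{star} and \eqref{eps}, there is $x_*$ with $\varrho(u(x_*))>r(2)$ and $\cE(x_*)\le\eta_2$. On the other hand, $\varrho(u(x))\to\frac18$ as $x\to\infty$. For $j\ge2$, let $x_j$ be the largest $x$ with $\varrho(u(x))=r(j)$. Then $x_*<x_2<x_3<\cdots$. We claim that
\begin{equation}\label{induct}
\cE(x_j)\le\eta_j\qquad\text{for all }j\ge2 .
\end{equation}

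This holds for $j=2$, since $\cE$ is nonincreasing. Assume it for some $j$. Let $x_j'\in(x_j,x_{j+1}]$ be the first point after $x_j$ at which $\varrho(u(x))=r(j+1)$. On $[x_j,x_j']$ we have $r(j+1)\le\varrho(u(x))\le r(j)$, and
\[
\cE(x)\le B_j\cF(u(x))+\tau_{j-1}.
\]
Where $\cF^\circ(u(x))\le\phi_j$, this follows from Lemma \ref{lem:MB} and \eqref{star}. Elsewhere it follows from $\cE\le\eta_j\le\phi_j$.

Suppose that $\cE(x_j')>2\tau_{j-1}$. Then $\cE\le2B_j\cF\le-2B_j\cE'$ throughout $[x_j,x_j']$, and so
\[
\|\pa_xu\|_0\le\sqrt{-2\cE'}\le-4\sqrt{B_j}\,\big(\sqrt\cE\big)' .
\]
Since $\varrho$ is $C_3$-Lipschitz, integration gives $r(j)-r(j+1)\le4C_3\sqrt{B_j\eta_j}$. This contradicts \eqref{etaj}. Hence
\[
\cE(x_{j+1})\le\cE(x_j')\le2\tau_{j-1}\le\eta_{j+1},
\]
which proves \eqref{induct}.

\medskip
\emph{Step 4: conclusion.} By \eqref{near} and \eqref{induct}, $u(x_j)$ is within $L^2$ distance $2e^{-2j}$ of a translate of some $U_{q_j}$ with $q_j\in Y$. Thus $\big||q_j+\frac14|-r(j)\big|\le2C_3e^{-2j}$. For large $j$ this means that $q_j=\gamma(t_j)$ with $t_j-j\to0$. The numbers $e^{ij}$ are dense in the unit circle, so the points $q_j$ accumulate at every point of $\cC$.

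We have $x_j\to\infty$. Otherwise the slices $u(x_j)$ would converge in $L^2$, and by \eqref{bilip} so would the $q_j$. Consequently $\omega$ contains a translate of $U_q$ for every $q\in\cC$. By Theorem \ref{thm:general}(ii), all elements of $\omega$ are connections with the same center $h$. Therefore
\[
\omega=\{U_q(\cdot-h):q\in\cC\}.
\]
This completes the proof of Theorem \ref{thm:counter}. \qed

\begin{thebibliography}{99}

\bibitem{ABG} S. Alama, L. Bronsard and C. Gui, \emph{Stationary layered solutions in $\R^2$ for an Allen--Cahn system with multiple well potential}, Calc. Var. Partial Differential Equations 5 (1997), 359--390.

\bibitem{ABC} N. D. Alikakos, S. I. Betel\'u and X. Chen, \emph{Explicit stationary solutions in multiple well dynamics and non-uniqueness of interfacial energy densities}, European J. Appl. Math. 17 (2006), 525--556.

\bibitem{AF} N. D. Alikakos and G. Fusco, \emph{A maximum principle for systems with variational structure and an application to standing waves}, J. Eur. Math. Soc. 17 (2015), 1547--1567.

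\bibitem{AFG} N. D. Alikakos, G. Fusco and Z. Geng, \emph{On the planar four-junction solution to a vector-valued Allen--Cahn system}, arXiv:2611.20042.

\bibitem{AFS} N. D. Alikakos, G. Fusco and P. Smyrnelis, \emph{Elliptic Systems of Phase Transition Type}, Birkh\"auser, 2018.

\bibitem{AG} N. D. Alikakos and Z. Geng, \emph{On the triple junction problem on the plane without symmetry hypotheses}, arXiv:2210.17134.

\bibitem{BSR} D. Bazeia, M. J. dos Santos and R. F. Ribeiro, \emph{Solitons in systems of coupled scalar fields}, Phys. Lett. A 208 (1995), 84--88.

\bibitem{Be} F. Bethuel, \emph{Asymptotics for 2-dimensional vectorial Allen--Cahn systems}, Acta Math. 234 (2025), 189--314.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. 67 (1988), 5--42.

\bibitem{BGS} L. Bronsard, C. Gui and M. Schatzman, \emph{A three-layered minimizer in $\R^2$ for a variational problem with a symmetric three-well potential}, Comm. Pure Appl. Math. 49 (1996), 677--715.

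\bibitem{Fu} G. Fusco, \emph{Layered solutions to the vector Allen--Cahn equation in $\R^2$. Characterization of minimizers and a new approach to heteroclinic connections}, arXiv:1609.05306.

\bibitem{G1} Z. Geng, \emph{Uniqueness of the blow-down limit for triple junction problem}, arXiv:2404.02859.

\bibitem{G2} Z. Geng, \emph{Rigidity results for a triple junction solution of Allen--Cahn system}, arXiv:2412.02954.

\bibitem{G3} Z. Geng, \emph{Half-space minimizing solutions of a two-dimensional Allen--Cahn system}, arXiv:2512.24610.

\bibitem{G4} Z. Geng, \emph{Classification of minimizing solutions to a two-dimensional Allen--Cahn system}, arXiv:2607.19671.

\bibitem{Gu1} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008), 904--933.

\bibitem{Gu2} C. Gui, \emph{Even symmetry of some entire solutions to the Allen--Cahn equation in two dimensions}, arXiv:1102.4022.

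\bibitem{HR} J. K. Hale and G. Raugel, \emph{Convergence in gradient-like systems with applications to PDE}, Z. Angew. Math. Phys. 43 (1992), 63--124.

\bibitem{LM} G. Lawlor and F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994), 55--83.

\bibitem{MS} A. Monteil and F. Santambrogio, \emph{Metric methods for heteroclinic connections in infinite-dimensional spaces}, Indiana Univ. Math. J. 69 (2020), 1445--1503.

\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, \emph{Nonconvergent bounded trajectories in semilinear heat equations}, J. Differential Equations 124 (1996), 472--494.

\bibitem{SS} \'E. Sandier and P. Sternberg, \emph{Allen--Cahn solutions with triple junction structure at infinity}, arXiv:2305.13474.

\bibitem{Sch} M. Schatzman, \emph{Asymmetric heteroclinic double layers}, ESAIM Control Optim. Calc. Var. 8 (2002), 965--1005.

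\bibitem{SV} M. A. Shifman and M. B. Voloshin, \emph{Degenerate domain wall solutions in supersymmetric theories}, Phys. Rev. D 57 (1998), 2590--2598.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) 118 (1983), 525--571.

\end{thebibliography}

\end{document}
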